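\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[Logarithmic affine structures on K\"ahler manifolds]{Logarithmic affine structures with normal crossing poles on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every dimension and up to finite \'etale cover, the compact K\"ahler manifolds that carry a logarithmic affine structure with normal crossing poles, provided no exponent is an integer $\le0$. They are built from curves, flat torus bundles, flat $\PP^1$-bundles, and preimages of abelian subvarieties in products of curves. We also obtain normal forms at all points of the polar divisor.
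\end{abstract}

\maketitle

\section{Introduction}

An affine structure on a complex manifold $X$ of dimension $n$ is an atlas with values in $\C^n$ whose coordinate changes are affine. It amounts to a flat and torsion-free holomorphic connection on $T_X$. Compact examples are scarce. A compact K\"ahler manifold with an affine structure is a finite \'etale quotient of a torus, as Inoue, Kobayashi and Ochiai \cite{IKO} deduced from Yau's theorem. The same paper lists the compact surfaces admitting an affine structure, and Klingler \cite{Klingler} determined the structures on them (see also \cite{Lizarbe}).

Now let $D=\sum D_i$ be a normal crossing divisor. A {\bf logarithmic affine structure} with polar divisor $D$ is a flat torsion-free connection
$$\nabla:T_X\to T_X\otimes\Omega^1_X(\log D)$$
having a pole along each $D_i$. The trace of the residue along $D_i$ is a constant $\nu_i$, and we call $\beta_i=\nu_i+1$ the {\bf exponent} of $D_i$. On a compact curve of genus $g$, the only constraint is $\sum(\beta_i-1)=2g-2$. On surfaces, Lizarbe and Loray \cite{LL} found the local models at a generic point of $D$.

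Our goal is the global problem: which compact K\"ahler manifolds carry such a structure? We solve it in all dimensions under the hypothesis
\begin{equation}\label{H}\tag{$*$}
\beta_i\notin\{0,-1,-2,\dots\}\quad\text{for all } i.
\end{equation}
The exponents may be complex, they may be positive integers, and nothing is assumed about the monodromy. Condition \eqref{H} always holds for the Levi-Civita connection of a polyhedral K\"ahler metric \cite{Panov,dBP}, for which $2\pi\beta_i$ is the cone angle. We begin with the local result.

\begin{THM}\label{T:local}
Assume \eqref{H}. At any point of $X$ there are local coordinates in which $D=\{z_1\cdots z_k=0\}$ and an affine chart is given by
$$u_i=z_i^{\beta_i}\quad(i\le k),\qquad u_m=z_m+\sum_{i\le k}c_{mi}\,z_i^{\beta_i}\log z_i\quad(m>k).$$
The constants $c_{mi}$ vanish unless $\beta_i$ is an integer.
\end{THM}

The global models are constructed in three steps.

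\begin{enumerate}
\item Take compact curves $C_1,\dots,C_r$, $r\ge0$. On $C_j$ mark finitely many points $p$, with weights $\beta_p$ such that $\sum(\beta_p-1)=2g(C_j)-2$. Take surjective maps $\varphi_j:C_j\to E_j$, where $E_j$ is a point or an elliptic curve; in the latter case, $\beta_p$ must be the ramification index of $\varphi_j$ at $p$. Let $A\subset\prod E_j$ be a translate of an abelian subvariety which surjects onto each factor. Let $Y$ be a finite \'etale cover of a smooth connected component of
$$(\varphi_1\times\dots\times\varphi_r)^{-1}(A)\subset C_1\times\dots\times C_r.$$
We require that the marked points pull back to a reduced normal crossing divisor on $Y$.
\item Let $Z\to Y$ be a principal bundle under a compact complex torus, with $Z$ K\"ahler.
\item Let $X$ be the fibre product over $Z$ of finitely many bundles $\PP(\Ol\oplus L_a)$, where the $L_a$ are flat line bundles. Give opposite non-integer weights to the two natural sections of each of them.
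\end{enumerate}

Any step may be trivial. The marked points and the sections pull back to a weighted divisor $D$ on $X$. We call $(X,D)$ a {\bf standard pair}.

\begin{THM}\label{T:global}
Let $X$ be a connected compact K\"ahler manifold with a logarithmic affine structure whose polar divisor $D$ has normal crossings and satisfies \eqref{H}. Then a finite \'etale cover of $(X,D)$, weighted by the exponents, is a standard pair.

Conversely, every standard pair with weights different from $1$ carries a logarithmic affine structure having these weights as exponents.
\end{THM}

The elliptic curves in step (1) cannot be avoided. Take $r\ge3$ ramified double covers $\varphi_j:C_j\to E$ and a general $a\in E$. Then $Y=\{\sum\varphi_j(x_j)=a\}$ is standard, with all exponents equal to $2$. Dimca, Papadima and Suciu \cite{DPS} used such varieties to produce projective groups with no classifying space of finite type; the universal covers of their examples are Stein but not contractible. Theorem \ref{T:global} says that this construction, with $A$ of arbitrary codimension, accounts for every failure of uniformization by a product.

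\begin{COR}\label{C:main}
Let $X$ be as in the first part of Theorem \ref{T:global}.
\begin{enumerate}
\item If no exponent is an integer $\ge2$, the universal cover of $X$ is a product of copies of $\PP^1$, $\C$ and the disc.
\item If $X$ is simply connected, then $X\simeq(\PP^1)^n$.
\item If all exponents are real, positive and different from $1$, a finite \'etale cover of $X$ carries a flat K\"ahler metric with cone angles $2\pi\beta_i$.
\item If $n=2$, a finite \'etale cover of $X$ is a torus, a product of two curves, a principal elliptic bundle, a ruled surface $\PP(\Ol\oplus L)$ with $\deg L=0$, or a finite cover of an abelian surface branched along elliptic curves.
\end{enumerate}
\end{COR}

Each hypothesis of Theorem \ref{T:global} is needed. Hopf manifolds are affine but not K\"ahler. The chart $(\log z_1,\dots,\log z_n)$ defines a structure with exponents $0$ on $\PP^n$. There are also many structures on $\PP^n$ whose poles do not cross normally \cite{CHL,Panov}.

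Let us relate these results to earlier work. For $n=2$ and generic points of $D$, Theorem \ref{T:local} is contained in \cite{LL}. For $k=1$ and a non-integer exponent it is \cite[Theorem 4.1]{dB}, and local product theorems for unitary structures appear in \cite{Panov,dBP}. On the global side, Panov \cite{Panov} obtained numerical relations for polyhedral K\"ahler surfaces, and an existence theorem for line arrangements. Garcia \cite{Garcia} studied meromorphic affine connections on surfaces of algebraic dimension one. Winkelmann \cite{Winkelmann} and Druel and Lo Bianco \cite{DLB} described pairs with trivial or numerically flat logarithmic tangent bundle; these are related to the exponent $0$, which we exclude. Two of our tools are borrowed. The use of finite covers to produce fibrations follows Loray, Pereira and Touzet \cite{LPT1}. The splitting of the tangent bundle in Lemma \ref{L:torus} follows \cite{Demailly,LPT2}.

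In Section \ref{S:local} we prove Theorem \ref{T:local}. It shows that the components of $D$ have flat normal bundles.

In Section \ref{S:families} we group these components into families. Each family either consists of two sections of a $\PP^1$-bundle, or belongs to a fibration whose fibres form a pencil of hyperplanes in the affine charts.

In Section \ref{S:pencils} we show that the relative position of these pencils is the same at all points of $X$, and that every dependence between them comes from elliptic curves.

In Section \ref{S:global} we deduce Theorem \ref{T:global} and Corollary \ref{C:main}.

\section{Affine functions and local normal forms}\label{S:local}

We assume \eqref{H} throughout. A local function $u$ on $U=X\setminus D$ is {\bf affine} if $\nabla du=0$. Affine functions form a local system of rank $n+1$.

On a polydisc where $D=\{z_1\cdots z_k=0\}$, write $\nabla_{\partial_a}\partial_b=\sum_c\Gamma^c_{ab}\partial_c$. The symbol $\Gamma^c_{ab}$ has at most a simple pole along $z_a=0$, if $a\le k$, and no other pole. It is symmetric in $a$ and $b$. Hence
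\begin{equation}\label{E:mixed}
\Gamma^c_{ab}\ \text{ is holomorphic whenever } a\ne b.
\end{equation}

\begin{lemma}\label{L:smooth}
Suppose that $k=1$, and write $z=z_1$, $\beta=\beta_1$, $\nu=\nu_1$. There is an affine function $\ell=z^\beta\cdot(\text{unit})$, unique up to a constant factor. Every affine function has the form $h+c\,\ell$ if $\beta\notin\Z$, and $h+c\,\ell\log z$ if $\beta\in\Z$, with $h$ holomorphic and $c\in\C$.
\end{lemma}

\begin{proof}
A form $w=\sum w_b\,dz_b$ is horizontal when $\partial_aw_b=\sum_c\Gamma^c_{ab}w_c$. The equations with $a>1$ have no pole. They identify $(\Omega^1,\nabla)$ with the pull-back of its restriction to the $z$-axis, which is a Fuchsian system $zw'=R(z)w$. By \eqref{E:mixed}, the image of $R(0)$ is the line $\C\,dz$, and $R(0)dz=\nu\,dz$.

By \eqref{H}, none of $\nu+1,\nu+2,\dots$ is an eigenvalue of $R(0)$. The Frobenius method therefore gives a unique solution $w_0=z^\nu(dz+O(z))$. If $\nu\notin\Z$, there are also $n-1$ independent holomorphic solutions. If $\nu\in\Z_{\ge0}$, the recursion for a holomorphic solution can be obstructed only at order $\nu$, in the direction $dz$. In that case every solution has the form $\eta+c\,w_0\log z$ with $\eta$ holomorphic.

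The identification above preserves the image of the residue. So $w_0$ extends to a horizontal form $z^\nu(a\,dz+z\eta')$, with $a$ a unit and $\eta'$ holomorphic. This form is closed because $\nabla$ is torsion-free. Termwise integration in $z$, which \eqref{H} allows, gives a primitive $\ell=z^\beta\cdot(\text{unit})$. Its uniqueness follows from that of $w_0$. Integrating the other solutions gives the last assertion, since $\ell\,dz/z$ is holomorphic when $\beta\in\Z_{>0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
For $i\le k$, take $\ell_i=z_i^{\beta_i}h_i$ at a generic point of $\{z_i=0\}$ and continue it along this branch. By uniqueness, a loop around another branch multiplies $h_i$ by a constant. For $m\ne i$, the leading term of the equation $\partial_i\partial_m\ell_i=\sum_c\Gamma^c_{im}\partial_c\ell_i$ is
$$\partial_mh_i=\Gamma^i_{im}h_i\qquad\text{on }\{z_i=0\}.$$
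By \eqref{E:mixed}, the restriction of $h_i$ extends as a unit on the whole branch. Thus $h_i$ is single-valued. By Lemma \ref{L:smooth} it is holomorphic at generic points of the other branches. So it is holomorphic on the polydisc and nonzero at the origin. After replacing $z_i$ by $z_ih_i^{1/\beta_i}$, we have $\ell_i=z_i^{\beta_i}=u_i$.

Complete $1,u_1,\dots,u_k$ to a basis of affine functions. By Lemma \ref{L:smooth} and Hartogs' theorem, we may choose the remaining elements of the form $u_m=h_m+\sum_ic_{mi}u_i\log z_i$, with $h_m$ holomorphic and $h_m(0)=0$. Then
$$du_1\wedge\dots\wedge du_n=\prod_i\beta_iz_i^{\nu_i}\;dz_1\wedge\dots\wedge dz_k\wedge dh_{k+1}\wedge\dots\wedge dh_n.$$
The left side is horizontal for a logarithmic connection on $K_X$ with residues $-\nu_i$. Hence it is $\prod z_i^{\nu_i}$ times a generator of $K_X$, and we can take the $h_m$ as coordinates $z_m$.
\end{proof}

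We call $\ell_i=z_i^{\beta_i}$ the {\bf mirror function} of the branch $D_i=\{z_i=0\}$. The following facts can be read off from the normal form.

\begin{itemize}
\item[(F1)] At a generic point of $D_i$, the local monodromy changes any affine function by a multiple of $\ell_i$. An invariant affine function is holomorphic, and any other eigenvector is a multiple of $\ell_i$. A holomorphic affine function vanishing on $D_i$ is a multiple of $\ell_i$. A parallel vector field $v$ with $v(\ell_i)=0$ is holomorphic and tangent to $D_i$.
\item[(F2)] The coordinate $z_i$ is determined up to a constant factor. So if the component $D_i$ is smooth, then $\Ol(D_i)$ is flat near $D_i$. Moreover, the functions $u_a$, $a\ne i$, define a logarithmic affine structure on $D_i$. Its poles and exponents are those of the other branches.
\item[(F3)] If $\beta_i\notin\Z$, the {\bf Euler field} $e_i=u_i\,\partial/\partial u_i=\beta_i^{-1}z_i\partial_i$ is intrinsic. Indeed, it acts on affine functions as the projection onto $\C\ell_i$ along the invariants of the local monodromy.
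\end{itemize}

\section{Families of polar components}\label{S:families}

From now on $(X,\kappa)$ is a connected compact K\"ahler manifold of dimension $n\ge2$. We put $G=\pi_1(U)$, and denote by $\Af$ the $G$-module of affine functions at the base point. A meridian is any element of $G$ conjugate to a small loop around a component of $D$. A fibration is a holomorphic map with connected fibres onto a compact curve.

\subsection{Null divisors and finite covers}

A multivalued function $\phi$ is {\bf multiplicative} if $d\phi/\phi$ is a meromorphic form on $X$ with simple poles. The residue divisor $\Div\phi$ has complex coefficients and zero cohomology class. In particular, a nonzero holomorphic multiplicative function has no zeros. By (F1), every $G$-eigenvector in $\Af$ is multiplicative.

For two divisors, put $q(\Delta,\Delta')=\int_X[\Delta][\Delta']\kappa^{n-2}$. If they are effective without common component, this number vanishes exactly when they are disjoint. A nonzero effective divisor is {\bf null} if it is $q$-orthogonal to each of its irreducible components. Its connected components are then null too. We use three known facts.

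\begin{itemize}
\item (Hodge index theorem) Two $q$-orthogonal null divisors have proportional classes.
\item (Totaro \cite{Totaro}; Pereira \cite{Pereira} for the K\"ahler case) Three pairwise disjoint connected effective divisors with proportional classes are contracted by a fibration.
\item (Zariski's lemma) A divisor supported on a fibre, and $q$-orthogonal to all components of that fibre, is a multiple of the fibre.
\end{itemize}

A finite quotient $G\to Q$ defines a normal Galois cover $X_Q\to X$ branched over $D$. It has a K\"ahler desingularization $\tilde X_Q$. We get such quotients by reduction. Suppose we are given finitely many pairs of independent vectors in a finite-dimensional representation of $G$. Their coordinates and all matrix entries lie in a finitely generated ring. Invert one nonzero $2\times2$ minor for each pair, and reduce modulo a maximal ideal. The result is a representation over a finite field in which each pair is still independent.

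\begin{lemma}\label{L:snc}
After a finite \'etale cover, all components of $D$ are smooth.
\end{lemma}

\begin{proof}
Fix a mirror function $\ell_i\in\Af$ for each component $D_i$. On each of the finitely many components of the singular locus of $D$, choose a generic point. The two mirror functions there can be written $\gamma\ell_i$ and $\gamma'\ell_{i'}$ with $\gamma,\gamma'\in G$. Reduce $\Af$ so that all these pairs stay independent, and let $Q$ be the image of $G$.

Along an irreducible component $\Delta$ of the preimage of $D$ in $X_Q$, the reduced mirror function spans a constant line. So distinct branches through a point of $X_Q$ lie in distinct components. Each $\Delta$ is therefore locally defined by a function $z_i$, with constant transition factors. Its pull-back to $\tilde X_Q$ is null, and the class of this pull-back has square zero. Two disjoint components give proportional classes. Two distinct components that meet give classes with nonzero product. Hence ``equal or disjoint'' is an equivalence relation.

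A meridian fixes some $\Delta$ pointwise, and preserves every branch through a point of $\Delta$. Every other equivalence class contains a component meeting $\Delta$. So meridians act trivially on the set of classes, and the kernel of the action of $G$ on this set defines an \'etale cover of $X$. On this cover, two branches through a point come from different classes, so they lie in different components.
\end{proof}

We assume henceforth that the $D_i$ are smooth. They are null by (F2). Hence ``equal or disjoint'' is an equivalence relation on them. We call its classes {\bf families}, and their elements {\bf members}. The preimage of a family under a connected finite \'etale cover is a family. When one family is under discussion, the other components of $D$ are called {\bf horizontal}; each of them meets every member.

Let $H_i\subset G$ be the image of $\pi_1(W_i\setminus D)$, where $W_i$ is a small connected neighbourhood of $D_i$. It fixes the line $\C\ell_i$. If $\beta_i\notin\Z$, it also fixes $e_i$.

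A family is {\bf fibred} if some fibration $f:X\to C$ contracts a member. Then every member is the support of a fibre, and the horizontal components dominate $C$. Let $C^\circ\subset C$ be a Zariski open set over which $(X,D)$ is topologically locally trivial. Let $N\subset G$ be the image of $\pi_1(F\setminus D)$, for a general fibre $F$. This subgroup is normal, it contains the horizontal meridians, and it lies in $H_i$ for each member $D_i$. The group $G/N$ is a quotient of $\pi_1(C^\circ)$.

Let $\chi$ be a character of $N$ which is trivial on the horizontal meridians, and let $\Af_\chi\subset\Af$ be its eigenspace. By (F1), a nonzero element of $\Af_\chi$ restricts to a holomorphic multiplicative function on a general fibre, so it has no zero there. Thus the ratio of two such elements is constant on general fibres. Three independent affine functions have two functionally independent ratios, so
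\begin{equation}\label{E:dim2}
\dim\Af_\chi\le2.
\end{equation}
A {\bf pencil} for the family is such an eigenspace $\Pe=\Af_\chi$ which is $G$-invariant and of dimension $2$. It remains a pencil on finite \'etale covers.

Finally, a family is {\bf ruled} if the following two conditions hold. All its members have the same mirror function $\ell$, which is a $G$-eigenvector. Some member $D_+$ has a non-integer exponent $\beta_+$ and a $G$-invariant Euler field.

\subsection{Rulings and pencils}

\begin{prop}\label{P:dichotomy}
After a finite \'etale cover, either some family is ruled, or every family is fibred and has a pencil.
\end{prop}

This follows by applying the next two lemmas to one family at a time.

\begin{lemma}\label{L:nonfibred}
After an \'etale cover of degree at most $2$, a given family is fibred or ruled.
\end{lemma}

\begin{proof}
For a finite quotient $Q$ of $G$, let $d_i$ be the index of the image of $H_i$. The pull-back of $D_i$ to $\tilde X_Q$ is null and has at least $d_i$ connected components.

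Suppose that, for some $Q$, the sum of the $d_i$ over the members is at least $3$. Then all these connected components are supports of fibres of a fibration of $\tilde X_Q$. So there is a holomorphic function near the preimage of $D_i$ that vanishes exactly on this preimage. Its norm is a holomorphic function near $D_i$ with zero set $D_i$. The nearby level sets are pairwise disjoint null divisors, and the family is fibred.

Now suppose that the sum is always at most $2$. If some $d_i$ equals $2$, then $D_i$ is the only member. In that case $H_i$ contains a meridian of every component of $D$, and lies in a subgroup of index $2$. This subgroup defines an \'etale double cover, on which the family has two members, and we start again there. So we may assume that the family is not fibred, has at most two members, and that each $H_i$ surjects onto every finite quotient of $G$. By reduction, a line fixed by $H_i$ in a representation of $G$ is then fixed by $G$. Hence the $\ell_i$ are $G$-eigenvectors, and the Euler fields of the members are $G$-invariant.

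Suppose that two members $D_1,D_2$ have non-proportional mirror functions. By (F1), $\Div\ell_1=\beta_1D_1+\Delta$, where $\Delta$ is effective, is disjoint from $D_1$, and does not contain $D_2$. Its class is $-\beta_1[D_1]$. So $\Delta$ is null and disjoint from $D_2$, and the family is fibred, a contradiction. The members therefore have a common mirror function $\ell$. Since $\Div\ell$ cannot be effective, some member has an exponent which is not a positive real number. By \eqref{H} this exponent is not an integer.
\end{proof}

\begin{lemma}\label{L:fibred}
After a finite \'etale cover, a fibred family has a pencil or is ruled.
\end{lemma}

\begin{proof}
Every determination of the mirror function of a member is an eigenvector of $N$. The group $G$ permutes the finitely many eigenspaces of $N$ in $\Af$. Horizontal meridians lie in $N$, so they preserve each eigenspace. The meridians of a member do so too. Otherwise, by (F1), its mirror function would be a sum of two nonzero eigenvectors with distinct characters. So, after an \'etale cover, $G$ preserves every eigenspace of $N$.

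For a member $D_i$, the character $\chi_i$ of $\ell_i$ is now $G$-invariant. It is trivial on horizontal meridians by Theorem \ref{T:local}. If some $\Af_{\chi_i}$ has dimension $2$, it is a pencil. By \eqref{E:dim2} we may thus assume that $\Af_{\chi_i}=\C\ell_i$ for all members. Then the $\ell_i$ are $G$-eigenvectors, and non-proportional ones have distinct characters. As in the previous proof, some member $D_+=f^{-1}(p_+)$ has a non-integer exponent. Let $\ell$ be its mirror function and $e$ its Euler field.

The divisor of $\ell$ is supported on fibres. By Zariski's lemma,
$$\Div\ell=\sum_pb_p\,f^*p,\qquad\sum_pb_p=0.$$
Let $S$ be the set of points $p$ such that $b_p\ne0$ or $f^{-1}(p)$ is a member. At least two points have $b_p\ne0$.

Let $\ee$ be the space of $N$-invariant fields $\ell v$, with $v$ parallel, that are holomorphic along the horizontal components. Over a disc in $C^\circ$, an $N$-invariant field $\ell v$ is meromorphic, and a horizontal pole would meet every fibre. So $\ee$ is $G$-invariant. It contains the Euler field of each member with mirror function $\ell$ and non-integer exponent. Since the fibres are compact and connected, each $\xi\in\ee$ projects to a multivalued field $\bar\xi$ on $C^\circ$. We have $\bar e\ne0$.

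Let $\ee_0\subset\ee$ be the hyperplane $v(\ell)=0$. The group $G$ preserves $\ee_0$ and acts trivially on $\ee/\ee_0$. For $\xi\in\ee_0$ we have $[e,\xi]=\xi$, which is a first order linear equation for $\bar\xi$. So the projection of $\ee_0$ has dimension at most $1$.

If this projection is nonzero, let $\eta$ span it and put $\varepsilon=1$. Otherwise put $\eta=\bar e$ and $\varepsilon=0$; then $\eta$ is the projection of every $\ell v\in\ee$ with $v(\ell)=1$. In both cases the monodromy multiplies $\eta$ by constants.

We estimate the order of $\eta$ at a point $p\in C$. Let $s$ be a coordinate centred at $p$, and let $\xi=\ell v$ project to $\eta$. We compute $\xi(s\circ f)$ at a generic point of a component $\Sigma$ of $f^*p$, of multiplicity $m$.

\begin{itemize}
\item If $p\notin S$, then $\xi$ is holomorphic there, so $\ord_p\eta\ge1-1/m$.
\item If $p\in S$ and $b_p=0$, then $\Sigma$ is a member whose mirror function $\ell'$ has a character different from that of $\ell$. As $\xi$ is $N$-invariant, $\xi(\ell')=v(\ell')\ell$ has the character of $\ell'$. Hence $v(\ell')=0$. By (F1), $\xi$ is holomorphic and tangent to $\Sigma$, so $\ord_p\eta\ge1$.
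\item If $b_p\ne0$, then $\ell=z^{mb_p}$ for a local equation $z$ of $\Sigma$. When $\varepsilon=1$, the field $v$ is holomorphic and tangent to $\Sigma$, so $\ord_p\eta-b_p\ge1$. When $\varepsilon=0$, choose for $\xi$ the Euler field of $\Sigma$ if $mb_p\notin\Z$. Whether or not $mb_p$ is an integer, the normal form then gives $\xi(s\circ f)/(s\circ f)\to1/b_p$ along $\Sigma$. So $\ord_p\eta=1$.
\end{itemize}

Summing over $C$, we get
$$2-2g(C)=\sum_p(\ord_p\eta-\varepsilon b_p)\ge|S|\ge2.$$
Hence $C=\PP^1$ and $S=\{p_+,p_-\}$ with $b_{p_\pm}\ne0$, and all other fibres are reduced. In particular every member has mirror function $\ell$. A small loop around $p\notin S$ lifts to the boundary of a disc in $U$. So $G/N$ is generated by a loop around $p_+$, and $G=H_+$. Thus $e$ is $G$-invariant and the family is ruled.
\end{proof}

\begin{prop}\label{P:ruled}
If a family is ruled, then $X=\PP(\Ol\oplus L)$ for a flat line bundle $L$ on $D_+$. The family consists of the two natural sections, with exponents $\pm\beta_+$. The other components of $D$ are pulled back from $D_+$.
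\end{prop}

\begin{proof}
The Euler field $e=\ell v$ of $D_+$, where $v$ is parallel and $v(\ell)=1$, is meromorphic on $X$. Near $D_+$ it is holomorphic and tangent to the horizontal components. Hence the same holds generically along these components.

At a generic point of a member, write $\ell=u_1$ and $v=\partial/\partial u_1+\sum_{m>1}a_m\,\partial/\partial u_m$. The invariance of $e$ forces $a_m=0$ if $\beta_1\notin\Z$, and $c_{m1}=0$ if $\beta_1\in\Z$. In both cases
$$e=\beta_1^{-1}z_1\partial_1+z_1^{\beta_1}\sum_{m>1}a_m\partial_m$$
is holomorphic and vanishes on the member. So $e$ is holomorphic on $X$. Since $(d\ell/\ell)(e)=1$, its zero set is exactly the support of $\Div\ell$.

The flow of $\beta_+e$ at time $2\pi\sqrt{-1}$ is the identity near $D_+$, hence everywhere. We obtain a $\C^*$-action whose fixed set is a divisor. The Bia{\l}ynicki-Birula decomposition holds for $\C^*$-actions with fixed points on compact K\"ahler manifolds \cite{CS,Fujiki}. In particular there is exactly one source and one sink, and the points flowing to a fixed component form an equivariant bundle of affine spaces over it.

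A fixed divisor is a source or a sink. So the fixed set is a disjoint union $D_+\sqcup D_-$, with weights $1$ and $-1$, and $X=\PP(\Ol\oplus L)$, where $L$ is the normal bundle of $D_+$. This bundle is flat by (F2). The weight $-1$ shows that $D_-$ has coefficient $-\beta_+\notin\Z$ in $\Div\ell$, so $D_-$ is a member. The horizontal components are $\C^*$-invariant, hence pulled back from $D_+$.
\end{proof}

\section{Pencils of affine functions}\label{S:pencils}

In this section the families are numbered $j=1,\dots,r$, and each has a fibration $f_j:X\to C_j$ and a pencil $\Pe_j$. We write $N_j$ for the corresponding normal subgroup of $G$. For a basis $v_0,v_1$ of $\Pe_j$, put
$$\theta_j=v_0\,dv_1-v_1\,dv_0.$$
The monodromy multiplies $\theta_j$ by constants, and $\theta_j$ vanishes on the fibres of $f_j$.

\begin{lemma}\label{L:pencil}
Let $x\in X$.
\begin{enumerate}
\item If no member of the family $j$ contains $x$, the functions in $\Pe_j$ are holomorphic at $x$ and do not all vanish there.
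\item If $x$ lies on a member $D_i$, then $\Pe_j$ is spanned by $\ell_i$ and $h+c\,\ell_i\log z_i$, where $h$ is holomorphic, $h(x)\ne0$, and $c=0$ if $\beta_i\notin\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Holomorphy follows from (F1) and Hartogs' theorem. The zero divisors of $v_0$ and $v_1$ have no common component. Indeed, such a component would be a hyperplane in $U$ or a branch of $D$, and in either case it would determine the function up to a factor. If both functions vanished at $x$, all level sets of $v_1/v_0$ would pass through $x$. This is impossible, since $f_j$ is constant on their components.

(2) If the local monodromy around $D_i$ acts non-trivially on $\Pe_j$, then $\ell_i\in\Pe_j$ by (F1). Otherwise the argument of (1) applies at a generic point of $D_i$. The ratio $v_1/v_0$ is constant on $D_i$, so a nonzero element of $\Pe_j$ vanishes on $D_i$. Again $\ell_i\in\Pe_j$.

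A second generator is invariant around the other branches through $x$. By Theorem \ref{T:local}, it can be taken of the form $h+c\,\ell_i\log z_i$ with $h|_{D_i}\not\equiv0$. Then
$$\theta_j=z_i^{\nu_i}\bigl(\beta_ih\,dz_i-z_i\,dh-c\,z_i^{\beta_i}dz_i\bigr).$$
Near $x$, the map $f_j$ is a power of a function $t=z_ia$, with $a$ a unit. The form in brackets is proportional to $dz_i+z_i\,da/a$. Comparing coefficients gives $dh=-\beta_ih\,da/a$ on $D_i$. So $h$ has no zero on $D_i$.
\end{proof}

We attach to $x$ a line $M_j(x)\subset\Pe_j$ and a holomorphic germ $t_j$. In case (1), choose the basis with $v_1(x)=0$, and put $M_j(x)=\C v_1$ and $t_j=v_1/v_0$. In case (2), put $M_j(x)=\C\ell_i$, and let $t_j$ be the function $t$ of the proof. Then
\begin{equation}\label{E:theta}
\theta_j=(\text{unit})\,dt_j\ \text{ in case (1)},\qquad\theta_j=z_i^{\nu_i}(\text{unit})\,dt_j\ \text{ in case (2)}.
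\end{equation}

\begin{lemma}\label{L:mult}
All components of a fibre $f_j^*p$ have the same multiplicity $m_p$. If all fibres of $f_j$ are reduced, the sum of the $\nu_i$ over the members is $2g(C_j)-2$.
\end{lemma}

\begin{proof}
The form $\theta_j$ has no zero in $U$. It does not vanish along a horizontal component, because no nonzero element of $\Pe_j$ does. So its divisor is $\sum\nu_iD_i$, summed over the members. Let $\sigma\neq0$ be a meromorphic form on $C_j$. The function $\theta_j/f_j^*\sigma$ is multiplicative, and its divisor is supported on fibres. By Zariski's lemma, this divisor is the pull-back of a divisor of degree zero. In a fibre $f_j^*p$ which is not a member, a component of multiplicity $m$ has coefficient $1-m(1+\ord_p\sigma)$. This must be proportional to $m$, which proves the first assertion. The second is the vanishing of the degree.
\end{proof}

Put $\Ke_j=\Pe_j\cap\sum_{k\ne j}\Pe_k$. Elements of $\Pe_j$ are holomorphic away from the members of the family $j$. Elements of the other pencils are holomorphic at generic points of these members. Hence $\Ke_j$ is a local system of holomorphic functions on all of $X$. We say that the family $j$ is {\bf linked} if $\Ke_j=\Pe_j$.

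\begin{lemma}\label{L:linked}
After a finite \'etale cover, the pencil of each linked family has a basis $v_0,v_1$ of one of the following kinds.
\begin{enumerate}
\item Both $v_0$ and $v_1$ are $G$-eigenvectors without zeros.
\item The function $v_0$ is a $G$-eigenvector without zeros, and $v_1/v_0$ has additive monodromy.
\end{enumerate}
Accordingly, $\omega_j=d\log(v_1/v_0)$ or $\omega_j=d(v_1/v_0)$ is a holomorphic $1$-form on $X$, pulled back from $C_j$.
\end{lemma}

\begin{proof}
Let $G_j$ be the image of $G$ in $\mathrm{PGL}(\Pe_j)$. It is a quotient of $\pi_1(C_j^\circ)$. For $k\ne j$, a general fibre of $f_k$ dominates $C_j$, so the image of $N_k$ has finite index in $G_j$. Let $G_j'$ be the intersection of these images.

List the indices different from $j$ as $k_1,\dots,k_{r-1}$. Take $\gamma_a\in N_{k_a}$ and $\gamma\in G$. Since $\gamma_a$ acts on $\Pe_{k_a}$ as a scalar, the commutator
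$$[\gamma_1,[\gamma_2,\dots,[\gamma_{r-1},\gamma]\dots]]$$
acts trivially on every $\Pe_k$ with $k\ne j$. Hence it acts trivially on $\Pe_j$, and $G_j'$ is nilpotent. So a subgroup of finite index in $G_j$ lies in a subgroup of $\mathrm{PGL}_2(\C)$ conjugate to $\C^*$ or to $\C$. As $\Pe_j$ is a local system on $X$, this subgroup defines an \'etale cover. There the eigenvectors are holomorphic multiplicative functions, so they have no zeros. Finally, a holomorphic $1$-form that vanishes on the general fibre of a fibration comes from the base.
\end{proof}

We pass to this cover. The next statement is the key to the classification.

\begin{prop}\label{P:rank}
For every set $S$ of families, the dimension of $\sum_{j\in S}M_j(x)\subset\Af$ does not depend on $x\in X$.
\end{prop}

\begin{proof}
Let $\Ke$ be the kernel of the sum map $\bigoplus_{j\in S}\Pe_j\to\Af$. It lies in $\bigoplus\Ke_j$, so it is a local system on $X$. Each $\Ke_j$ has rank at most $1$, or is triangular by Lemma \ref{L:linked}. Hence $\Ke$ is an iterated extension of local systems of rank one. Evaluation of functions gives a holomorphic bundle map
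$$\mathrm{ev}:\Ke\otimes\Ol_X\to\Ol_X^{S}.$$
By Lemma \ref{L:pencil}, an element of $\Ke_j$ lies in $M_j(x)$ exactly when it vanishes at $x$. So the kernel of $\mathrm{ev}$ at $x$ is the space of linear relations between the lines $M_j(x)$.

Each exterior power of $\mathrm{ev}$ is a section of a bundle which has a filtration with flat line bundles as graded pieces. If this section is not identically zero, consider the smallest step of the filtration containing it. Its image in the corresponding graded piece is a nonzero section of a flat line bundle, so it has no zeros. Therefore $\mathrm{ev}$ has constant rank.
\end{proof}

We may now call a set of families {\bf independent} if the corresponding lines $M_j(x)$ are independent at one point, or equivalently at all points. At a generic point this means that the $df_j$ are independent. A {\bf basis} is a maximal independent set, and a {\bf circuit} is a minimal dependent set. Let $J$ be the union of the circuits. A family outside $J$ belongs to every basis.

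\begin{prop}\label{P:elliptic}
Every family in $J$ is linked. Each circuit $S$ gives a relation $\sum_{j\in S}a_j\omega_j=0$ with nonzero constants $a_j$. For $j\in J$, integration of $\omega_j$ defines a map $\varphi_j:C_j\to E_j$ onto an elliptic curve. The image of $X$ in $\prod_{j\in J}E_j$ is a translate $A$ of an abelian subvariety.
\end{prop}

\begin{proof}
Let $j$ belong to a circuit $S$. For $x\in U$ we have $M_j(x)\subset\sum_{k\ne j}\Pe_k$, and these lines span $\Pe_j$ as $x$ varies. So $j$ is linked. In the two cases of Lemma \ref{L:linked}, put respectively
$$\sigma_j(x)=\frac{v_1}{v_1(x)}-\frac{v_0}{v_0(x)},\qquad\sigma_j(x)=\frac{v_0(x)\,v_1-v_1(x)\,v_0}{v_0(x)^2}.$$
This is a global holomorphic section of $\Pe_j\otimes\Ol_X$. The affine function $\sigma_j(x)$ spans $M_j(x)$, and its differential at $x$ is $\omega_j(x)$.

By Proposition \ref{P:rank}, at every $x\in X$ there is a relation $\sum_{j\in S}a_j(x)\sigma_j(x)=0$, unique up to a factor, and none of its coefficients vanishes. The ratios $a_j/a_k$ are holomorphic on $X$, hence constant. This gives $\sum a_j\omega_j=0$.

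Consider the Hodge structure
$$R=\ker\Bigl(\bigoplus_{j\in S}H^1(C_j,\Q)\to H^1(X,\Q)\Bigr).$$
Let $(\omega_j')\in R^{1,0}$. Since $S$ is a circuit, $\omega_j'=\lambda a_j\omega_j$ for a meromorphic function $\lambda$ independent of $j$. This function is pulled back by at least two distinct fibrations, so it is constant. Thus $R$ has rank $2$. Its projection to $H^1(C_j,\Q)$ is a rational Hodge structure of rank $2$ whose complexification contains $\omega_j$. So the periods of $\omega_j$ form a lattice, and this defines $E_j$ and $\varphi_j$.

Let $\rho$ be the size of a maximal independent subset of $J$. The image of $X$ in $\prod_{j\in J}E_j$ is compact, irreducible and of dimension $\rho$. By the constant relations, it lies in a leaf of a linear foliation of dimension $\rho$. It is therefore a translate of a subtorus.
\end{proof}

\section{Global classification}\label{S:global}

The next two lemmas keep the hypotheses of Section \ref{S:pencils}. We allow $r=0$. Put $\Phi=(f_1,\dots,f_r):X\to\prod C_j$.

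\begin{lemma}\label{L:foliation}
For every $x\in X$ there is a basis $B$ containing all the families through $x$. For such a basis, the differentials $dt_j$, $j\in B$, are independent at $x$. The connected components of the fibres of $\Phi$ are the leaves of a regular foliation $\Fo$, locally defined by these $t_j$. The line bundle $K_\Fo=\det T_\Fo^*$ is flat, and a general leaf is a finite \'etale quotient of a torus.
\end{lemma}

\begin{proof}
Use the coordinates of Theorem \ref{T:local} at $x$. The branches through $x$ belong to distinct families, and their lines $M_j(x)$ are $\C u_1,\dots,\C u_k$. So these families can be completed to a basis $B$.

For the other $j\in B$, the generators of the $M_j(x)$ are linear combinations of $u_1,\dots,u_n$ that are independent modulo $u_1,\dots,u_k$. On $\{z_1=\dots=z_k=0\}$ they restrict to independent linear forms in $z_{k+1},\dots,z_n$. Hence $\psi=(t_j)_{j\in B}$ is a submersion at $x$.

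At generic points, every $df_j$ is a combination of the components of $d\psi$. So $\Phi=\bar\Phi\circ\psi$ for some germ $\bar\Phi$. This germ is finite, because $f_j$ is a non-constant function of $t_j$ for each $j\in B$. This gives $\Fo$. Its leaves are compact. Their holonomy groups preserve $\bar\Phi$, so they are finite.

Consider the form
$$\Theta=\bigwedge_{j\notin J}\theta_j\wedge\bigwedge_{j\in B\cap J}\omega_j.$$
By Proposition \ref{P:elliptic}, changing the basis $B$ multiplies $\Theta$ by a nonzero constant. So we may compute it near $x$ with a basis adapted to $x$. By \eqref{E:theta}, it is $\prod z_i^{\nu_i}$ times a generator of the determinant of the conormal bundle of $\Fo$. Likewise, a parallel volume form is $\prod z_i^{\nu_i}$ times a generator of $K_X$. Their quotient provides local generators of $K_\Fo$ with constant transition factors.

A general leaf lies in $U$, and is an intersection of hyperplanes in the affine charts. It is thus a compact K\"ahler manifold with an affine structure. By \cite{IKO} it is a finite \'etale quotient of a torus.
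\end{proof}

\begin{lemma}\label{L:torus}
After a finite \'etale cover, the leaves of $\Fo$ are the orbits of a free holomorphic action of a compact complex torus $T$.
\end{lemma}

\begin{proof}
Let $d\ge1$ be the rank of $\Fo$. We first construct a holomorphic complement to $T_\Fo$. Give $K_\Fo$ its unitary flat structure, and let $\tau\in H^0(X,\bigwedge^dT_X\otimes K_\Fo)$ define $\Fo$. The $K_\Fo$-valued $(0,d)$-form $i_\tau\kappa^d$ is $\bar\partial$-closed. Its harmonic representative is the conjugate of a holomorphic $d$-form $\alpha$ with values in $K_\Fo^{-1}$. On a leaf $F$, let $\tau^*$ be the twisted volume form dual to $\tau$. Then
$$\int_F\tau^*\wedge\bar\alpha=\int_F\tau^*\wedge i_\tau\kappa^d=\pm\int_F\kappa^d\ne0.$$
So the holomorphic function $\alpha(\tau)$ is a nonzero constant. The kernel of the map $w\mapsto(i_w\alpha)|_{T_\Fo}$ is the required complement.

By Reeb stability, each leaf has a saturated neighbourhood whose holonomy cover is a proper submersion over a ball. The complement trivializes this submersion holomorphically. Its fibre is isomorphic to a general leaf, and so is a quotient of $\C^d$ by a crystallographic group. Two such trivializations differ by maps that lift to
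$$(w,b)\mapsto(Pw+c(b),\,b'(b)),$$
where $P$ is linear and matches the lattices of translations. In particular $P$ does not depend on $b$. The constant fields on $\C^d$ therefore define a flat connection on $T_\Fo$. Its monodromy preserves a lattice, and also the Hermitian form defined by the class of $\kappa$. Hence it is finite.

After an \'etale cover, $T_\Fo$ is thus trivialized by commuting vector fields. The general leaves are tori $\C^d/\Lambda$, with $\Lambda$ constant. So $T=\C^d/\Lambda$ acts on $X$, and its orbits are the leaves.

For a nonzero $w$ in the Lie algebra of $T$, the harmonic representative of $i_w\kappa$ is the conjugate of a holomorphic $1$-form. Averaging over an orbit shows that this form does not vanish on $w$. So the holomorphic $1$-forms of $X$ restrict onto the invariant forms of $T$, and $T\to\mathrm{Alb}(X)$ has finite kernel. Choose a subgroup of finite index in $H_1(X,\Z)/\text{torsion}$ that contains $\Lambda$ as a direct summand. The action lifts to the corresponding cover of $X$. This cover maps equivariantly to a torus in which $T$ embeds, so the lifted action is free.
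\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
We argue by induction on $n$. For $n=1$ the statement is the residue formula. Let $n\ge2$, and apply Lemma \ref{L:snc} and Proposition \ref{P:dichotomy}.

\emph{First case: some family is ruled.} By Proposition \ref{P:ruled}, $X=\PP(\Ol\oplus L)$ over $D_+$. By (F2) and induction, $D_+$ has a standard \'etale cover. This cover is a $(\PP^1)^a$-bundle over a manifold $Z$ as in step (2), so it has the same fundamental group as $Z$. The pull-back of the flat bundle $L$ therefore comes from $Z$. Hence the pull-back of $X$ is standard, with one more factor in step (3).

\emph{Second case: every family has a pencil.} We pass to the covers of Lemmas \ref{L:linked} and \ref{L:torus}. Then $X$ is a principal $T$-bundle over the manifold $Y=X/T$. The fibrations $f_j$ and the divisor $D$ descend to $Y$. At each point, the $t_j$ of an adapted basis $B$ are local coordinates on $Y$.

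We next remove the multiple fibres. For each $j$, there is a finite cover $C_j'\to C_j$ whose ramification index at every point over $p$ is the number $m_p$ of Lemma \ref{L:mult}. If $j\in J$, this is classical, since $C_j$ has positive genus. If $j\notin J$, then $j$ belongs to every basis, and the other fibrations depend only on the coordinates $t_k$ with $k\neq j$. A connected component of a fibre of $(f_k)_{k\ne j}$ in $Y$ is then a smooth compact curve with local coordinate $t_j$. We take this curve as $C_j'$.

The normalization of $Y\times_{C_j}C_j'$ is \'etale over $Y$ and has reduced fibres over $C_j'$. We pull everything back to a connected \'etale cover of $Y$ dominating a component of each of these, and take Stein factorizations. So we may assume that all fibres of all $f_j$ are reduced.

Mark on $C_j$ the points below the members, weighted by their exponents. The relation on the weights in step (1) holds by Lemma \ref{L:mult}. For $j\in J$, take $E_j$ and $\varphi_j$ from Proposition \ref{P:elliptic}; for $j\notin J$, let $E_j$ be a point. For $j\in J$, the forms $\omega_j$ and $\theta_j$ have the same divisor. So $\varphi_j$ has ramification index $\beta_p$ at each marked point $p$, and is unramified elsewhere.

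Let $Y_0\subset\prod C_j$ be the preimage of $A$. Take $y\in Y$ and an adapted basis $B$. The variety $A$ is locally a graph over $\prod_{j\in B\cap J}E_j$. For $j\notin B$, no member of the family $j$ passes through $y$, so $\varphi_j$ is unramified at $f_j(y)$. Hence, near $\Phi(y)$, the space $Y_0$ is a graph over $\prod_{j\in B}C_j$. On the other hand, $(f_j)_{j\in B}$ is a local isomorphism at $y$, because the fibres are reduced. So $Y\to Y_0$ is a local isomorphism. As $Y$ is compact, it is a finite \'etale cover of a smooth connected component of $Y_0$. Thus $(X,D)$ is standard, with $X=Z$.

\emph{The converse.} Let $(X,D)$ be standard. If $E_j$ is a point, the relation on the weights gives a logarithmic connection on $T_{C_j}$ with residues $\beta_p-1$. Take the product of these connections with the translation structure of $A$, and pull it back by the finite map
$$Y\to A\times\prod_{E_j=\text{point}}C_j.$$

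Fix $y\in Y$, and consider the indices $j$ for which $E_j$ is elliptic and $y$ lies over a marked point of $C_j$. The corresponding local coordinates on the $C_j$ are independent on $Y$. So the corresponding linear coordinates on the $E_j$ are independent on $A$. Complete them to a coordinate system on $A$ using other factors $E_j$. By the Riemann--Hurwitz formula, all the other $\varphi_j$ are unramified at $y$. Hence the pulled-back connection is locally a product of one-dimensional logarithmic connections with the given exponents.

As in the last part of the proof of Lemma \ref{L:torus}, $Z$ has closed holomorphic $1$-forms restricting to a basis of invariant forms on the fibres. We add their primitives to the affine charts of $Y$. Finally, for each bundle $\PP(\Ol\oplus L_a)$ with weights $\pm\beta$, we add the function $y_a^\beta$, where $y_a$ is a flat fibre coordinate. These charts define the required structure.
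\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
We may assume that $X$ is standard. The closed $1$-forms just used show that $Z\to Y$ is flat. So the universal cover of $X$ is $\tilde Y\times\C^d\times(\PP^1)^a$, where $\tilde Y$ is that of $Y$.

(1) The maps $\varphi_j$ onto elliptic curves are \'etale. So $Y$ is \'etale over the product of $A$ with some curves.

(2) Since $X$ has no holomorphic $1$-form, we have $Z=Y$ and all $C_j$ are rational. Thus $Y=(\PP^1)^r$, and the $L_a$ are trivial.

(3) Opposite weights cannot occur, so $X=Z$. On each $C_j$ for which $E_j$ is a point, take the flat metric with the prescribed cone angles given by Troyanov's theorem \cite{Troyanov}. Add to their pull-backs the pull-back of a flat metric on $A$, and the squared moduli of the $1$-forms above.

(4) If $\dim Y\le1$, then $X$ is of one of the first four kinds. If $\dim Y=2$ and $\dim A\le1$, then $X$ is \'etale over a product of two curves, and so is covered by such a product. If $\dim A=2$, then $X\to A$ is finite and branched along elliptic curves.
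\end{proof}

Theorem \ref{T:global} describes the manifolds, their polar divisors and their exponents. It does not list all the affine structures on a given standard pair. It also leaves open the exponents excluded by \eqref{H}. For these there is in general no mirror function, and toric varieties would have to be added to the list.

\end{document}
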